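\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbf F}
\newcommand{\Zh}{\mathbb Z[1/2]}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\ad}{\mathrm{ad}}
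\newcommand{\wt}{\widetilde}

\begin{document}

\title[Homomorphisms of Twisted Chevalley Groups of type ${}^2A_\ell$]{Homomorphisms of Twisted Chevalley Groups\\ of type ${}^2A_\ell$ over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring with involution containing $1/2$, and let $E_m(R)$ be the elementary twisted Chevalley group of type ${}^2A_{m-1}$, $m\geq4$. We determine all homomorphisms $E_m(R)\to\PGL_m(S)$, for every commutative ring $S$ containing $1/2$. Apart from a direct factor of $S$ over which it is trivial, each of them is conjugate in a unique way to a specialization of one universal homomorphism.

For $m\geq6$ the universal coefficient ring is $R$. In types ${}^2A_3$ and ${}^2A_4$ it is obtained by attaching a copy of $\mathbb Z[1/2,\sqrt{-3}]$ to $R$ at every invariant $\F_3$-point, and the new components carry Weil representations of $\Sp_4(\F_3)$. The exceptional automorphisms discovered by Bunina and Makadiya come from the first-order terms of these representations.

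As consequences, for every isogeny type we classify the epimorphisms between elementary groups and the isomorphisms between full groups over two arbitrary rings of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abstract homomorphism between classical groups is expected to come from a homomorphism of coefficient rings and a change of basis. Over fields this principle goes back to Dieudonn\'e, Steinberg, and Borel and Tits \cite{Di,St,BT}. Over rings it is known mostly for bijective maps. We determine exactly how far it holds for arbitrary homomorphisms from quasi-split elementary unitary groups to projective linear groups of the same degree.

Isomorphisms of unitary groups over rings with $1/2$ were described by Golubchik and Mikhalev \cite{GoM}, Zel'manov \cite{Ze} and Ismagilova \cite{Is}, under hypotheses that leave out general rings in relative rank two. Gvozdevsky \cite{Gv} treated isomorphisms of isotropic reductive group schemes, but the unitary group of a general involution is not reductive. For maps that need not be bijective, I.~Rapinchuk \cite{Ra} studied representations of Chevalley groups over rings with values in a field. Dorobisz \cite{Do} and Eardley and Manoharmayum \cite{EM} showed that, with a few exceptions, a complete noetherian local ring $R$ with finite residue field is the universal deformation ring of the natural representation of $\SL_m(R)$.

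The closest results are those of Bunina and Makadiya. They classified the automorphisms in type ${}^2A_\ell$ over local rings with $1/2$, for $\ell\geq5$ in \cite{BM1} and for $\ell=3,4$ in \cite{BM2}. In the latter case they found nonstandard automorphisms, built from cocycles over $\F_3$ whose existence was verified by computer. In \cite{BM3} they extended the classification of automorphisms to all commutative rings with $1/2$, and to the other twisted types. Non-surjective maps with local targets occur as a tool in \cite{BM3} and, for triality, in \cite{BBM}; there the reduction modulo the maximal ideal is known in advance.

Here the source and target rings are unrelated, and nothing is assumed about the kernel, the image or the reductions of the homomorphism. The proofs are independent of the classifications just quoted and use no computer calculation.

\medskip

All rings are commutative and contain $1/2$. The ring $R$ carries an involution $t\mapsto\bar t$, possibly trivial, with eigenspaces $R^+$ and $R^-$. Let $m\geq4$. For an isogeny type $\pi$ of $A_{m-1}$, let $G_{m,\pi}(R)$ be the twisted Chevalley group and $E_{m,\pi}(R)$ the subgroup generated by the relative root subgroups. We omit $m$ when it is fixed. In the simply connected case we write $\SU_m(R)$ and $E_m(R)$. The group $\PGL_m(S)$ is the automorphism group of the $S$-algebra $M_m(S)$. We write $i_g$ for conjugation by $g$, and $\mu_*$ for the map induced by a ring homomorphism $\mu$.

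Let $\Omega$ be the profinite space of ring homomorphisms $\omega\colon R\to\F_3$ with $\omega(\bar t)=\omega(t)$. Put $\cO=\mathbb Z[1/2,\sqrt{-3}]$, so that $\cO/\sqrt{-3}\,\cO=\F_3$, and let $C(\Omega,\cO)$ be the ring of locally constant functions. Define
\[
 \wt R=\begin{cases}
 \{(t,F)\in R\times C(\Omega,\cO)\mid F(\omega)\equiv\omega(t)\bmod\sqrt{-3}\ \text{ for all }\omega\},&m=4,5,\\
 R,&m\geq6.
 \end{cases}
\]
For example, if $m\leq5$, then $\wt{\F_3}=\cO$ and $\wt{\Zh}\cong\Zh[a]/(a^3-1)$. Our main result is the following.

\begin{thmA}
Let $m\geq4$. There is a homomorphism $\rho_R\colon E_m(R)\to\PGL_m(\wt R)$, trivial on the center and lifting the natural map to $\PGL_m(R)$, with the following property. For every ring $S$ and every group homomorphism
\[
 \rho\colon E_m(R)\longrightarrow\PGL_m(S)
\]
there is a unique triple consisting of an idempotent $e\in S$, a ring homomorphism $\wt\mu\colon\wt R\to eS$ and an element $g\in\PGL_m(eS)$ such that $\rho$ is trivial over $(1-e)S$ and
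\[
 \rho=i_g\circ\wt\mu_*\circ\rho_R\qquad\text{over }eS.
\]
\end{thmA}

Since $\rho_R$ kills the center, the same statement holds for every $E_\pi(R)$. The map $\rho_R$ is given explicitly in \eqref{eq:formulas}. For $m\leq5$, its component at a point of $\Omega$ is a Weil representation of $\Sp_4(\F_3)$ of degree $m$.

Theorem~A contains a computation of deformation rings. If $R$ is local with residue field $k$, the deformations of $E_m(R)\to\PGL_m(k)$ to local rings with residue field $k$ are represented by $R$, except when $m\leq5$ and $k=\F_3$. In that case they are represented by $R\times_{\F_3}\mathbb Z_{(3)}[\sqrt{-3}]$.

Now let $S$ also carry an involution. As in \cite{BM3}, put
\[
 \fa_S=\langle t-\bar t,\ t^3-t\mid t\in S\rangle,\qquad
 \mathcal E(S)=\{\delta\in S^-\mid\delta\fa_S=0\}\quad(m=4,5),
\]
and put $\mathcal E(S)=0$ for $m\geq6$. Each $\delta\in\mathcal E(S)$ defines an automorphism $\Theta_\delta$ of $E_\pi(S)$, and also of $\SU_4(S)$ when $m=4$, with $\Theta_0=\mathrm{id}$. This exceptional family is due to \cite{BM2,BM3}. In Subsection~\ref{ss:theta} we obtain it by reducing the Weil representation modulo $3$.

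\begin{thmB}
Let $m\geq4$, let $\pi$ be any isogeny type, and let $R,S$ be rings with involution. Every surjective homomorphism $\varphi\colon E_\pi(R)\to E_\pi(S)$ has a unique expression
\[
 \varphi=i_g\circ\Theta_\delta\circ\mu_*,
\]
where $g\in G_{\ad}(S)$, $\delta\in\mathcal E(S)$, and $\mu\colon R\to S$ is a surjective homomorphism of rings with involution. Every such composition is surjective, and it is bijective exactly when $\mu$ is.
\end{thmB}

\begin{thmC}
In the same setting, the isomorphisms $G_\pi(R)\to G_\pi(S)$ are exactly the maps
\[
 i_g\circ\Theta_\delta\circ\mu_*\circ\tau,
\]
where $g\in G_{\ad}(S)$, $\mu$ is an isomorphism of rings with involution, $\tau$ is a central automorphism of $G_\pi(R)$, and $\delta\in\mathcal E(S)$ is zero unless $(m,\pi)=(4,\mathrm{sc})$.
\end{thmC}

\begin{corD}
For fixed $m$ and $\pi$, each of the abstract groups $E_\pi(R)$ and $G_\pi(R)$ determines the ring with involution $R$. Moreover, $E_{5,\ad}(R)\cong E_{4,\ad}(S)$ if and only if both involutions are trivial and $R\cong S$.
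\end{corD}

For $R=S$ and bijective maps, Theorems~B and~C recover the classifications of \cite{BM1,BM2} and the ${}^2A_\ell$ case of \cite{BM3}; the factor $i_g$ combines their inner and diagonal factors. We keep their assumption that $2$ is invertible, and we do not consider the other twisted types.

Section~\ref{sec:models} sets up matrix models in which types ${}^2A_3$ and ${}^2A_4$ satisfy the same relations. Section~\ref{sec:ring} describes $\wt R$ by generators and relations. The main calculation is in Section~\ref{sec:rank2}. Section~\ref{sec:global} passes to higher rank and completes the proof of Theorem~A, and Section~\ref{sec:isogeny} deduces the remaining statements.

\section{Matrix Models}\label{sec:models}

The twisting is $\sigma(A)=Q^{-1}(\bar A^{\mathsf t})^{-1}Q$, where $Q$ is the Gram matrix of the split skew-hermitian ($m$ even) or hermitian ($m$ odd) form. We may rescale $Q$ and make monomial changes of basis over $\Zh$. Put
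\[
 x(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
 w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 L=\langle w,\ x(s)\mid s\in R^+\rangle.
\]
We have $(x(1)w)^3=1$ and $w=x(1)\cdot wx(1)w^{-1}\cdot x(1)$. The element $\diag(2,1/2)\in L$ conjugates $x(s)$ to $x(4s)$. Hence
\begin{equation}\label{eq:Lab}
 L^{\mathrm{ab}}\text{ is a quotient of }R^+/3R^+\text{ via }s\mapsto x(s).
\end{equation}

\subsection{Types \texorpdfstring{${}^2A_3$ and ${}^2A_4$}{2A3 and 2A4}}

Let $W$ be free of rank two. For $m=4$ we use the two blocks of $W\oplus W$, and for $m=5$ the two blocks of $(W\otimes W)\oplus R$, with the lexicographic basis of $W\otimes W$. For a $2\times2$ matrix $A$, a column $v$ and a row $f$, we use the following notation over any ring:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
 &Q&\ell_1(A)&\ell_2(A)&\sA&\sB\\\hline
 m=4&w\oplus w&A\oplus1&1\oplus A&
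 \left(\begin{smallmatrix}0&vf\\0&0\end{smallmatrix}\right)&
 \left(\begin{smallmatrix}0&0\\vf&0\end{smallmatrix}\right)\\
 m=5&(w\otimes w)\oplus\frac12&(A\otimes1)\oplus1&(1\otimes A)\oplus1&
 \left(\begin{smallmatrix}0&v\otimes v\\0&0\end{smallmatrix}\right)&
 \left(\begin{smallmatrix}0&0\\f\otimes f&0\end{smallmatrix}\right)
\end{array}
\]
If $\sZ=\sA\sB+\sB\sA$ and $Y=b\sA+c\sB$, then in both types
\begin{equation}\label{eq:Z}
 Y^2=bc\,\sZ,\qquad \sZ Y=Y\sZ=(fv)^2\,Y.
\end{equation}

In this section take $v=(1,0)^{\mathsf t}$ and $f=(0,1)$. Let $\beta=1$ for $m=4$ and $\beta=-2$ for $m=5$. For $s\in R^+$ and $t\in R$ put
\begin{gather*}
 x_i(s)=\ell_i(x(s)),\qquad w_i=\ell_i(w),\qquad h=\ell_1(-1),\qquad T=\ell_1(J)\ell_2(J),\\
 u(t)=1+Y+\tfrac12Y^2\quad\text{with }Y=t\sA+\beta\bar t\,\sB,\qquad u'(t)=w_2u(t)w_2^{-1}.
\end{gather*}
The $x_i(s)$ are long root elements and the $u(t)$ are short root elements. The matrix $T$ normalizes $E_m(R)$ and inverts $x_i(s)$ and $w_i$. For $m=5$ we also have $h=\ell_2(-1)$.

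\begin{lemma}\label{lem:relations}
The following relations hold for $m=4$ and $m=5$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\ell_1(L)$ commutes with $\ell_2(L)$, and $u(t)$ commutes with $x_1(s)$ and $x_2(s)$.
\item $hu(t)h=u(t)^{-1}=u(-t)$ and $u(t)^2=u(2t)$. Also $u(t)u(t')=u(t+t')z^2$ for some $z\in E_m(R)$ commuting with $h$.
\item There is an involution $\varpi\in E_m(R)$ with $\varpi\ell_1(A)\varpi=\ell_2(A)$ for all $A\in L$.
\item $u'(t)\,x_2(s)\,u'(t)^{-1}=x_1(st\bar t)\,u(st)\,x_2(s)$.
\end{enumerate}
For $m=5$, the element $\varpi$ commutes with every $u(t)$.
\end{lemma}

\begin{proof}
(R1) follows from $x(s)v=v$ and $fx(s)=f$. In (R2) take $z=1$ for $m=4$, and the root element $z=1+\frac12(t'\bar t-t\bar t')\sA\sB$ for $m=5$. In (R3) take $\varpi=u'(1)\cdot w_1u(-1)w_1^{-1}\cdot u'(1)\,h$. This is the exchange of the two blocks for $m=4$. For $m=5$ it is $-(\mathrm{flip}\oplus1)$, where the flip exchanges the tensor factors. Both sides of (R4) equal $x_1(st\bar t)x_2(s)+u(st)-1$; this multiplication is the case $\delta=0$ of the one displayed in the proof of Lemma~\ref{lem:equations}.
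\end{proof}

\subsection{Arbitrary rank}

Put $n=\lfloor m/2\rfloor$. The module $R^m$ is the orthogonal sum of hyperbolic planes $P_1,\dots,P_n$ and a summand $P_0$ of rank $m-2n$. The elementary group $\Gamma_{ij}$ of $P_i\oplus P_j\oplus P_0$ is a copy of $E_4(R)$ or $E_5(R)$. Weyl elements induce all permutations of the planes, and $\Gamma_{12},\dots,\Gamma_{1n}$ generate $E_m(R)$. We regard the elements defined above as elements of $\Gamma_{12}$. For odd $m$ we number the planes so that $u(t)$ acts on $P_1\oplus P_0$ and $T$ is $-1$ on $P_2$.

\begin{lemma}\label{lem:generation}
Let $m\geq4$.
\begin{enumerate}[(a)]
\item $E_m(R)$ is perfect and is generated by the conjugates of the $u(t)$. It is the normal closure of $h$, and also of $x_1(1)$.
\item The $\Zh$-linear span of $E_m(R)$ is $M_m(R)$.
\item $E_m(\Zh)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\leq5$. By the Chevalley commutator formula and $1/2\in R$, the conjugates of the $u(t)$ under $\langle w_1,w_2\rangle$ generate all root subgroups. Since $u(t)=[u(t/2),h]$, and the normal closure of $x_1(1)$ contains $w_1^2=h$, we get (a). The matrices $w,x(1)$ generate $M_2(\Zh)$, the element $h$ separates the two blocks, $u(1)$ connects them, and $u(t)$ has an entry $t$. This gives (b). Conjugation by $\ell_1(\diag(2,1/2))$ doubles the parameter of $u$, which gives (c).

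For larger $m$, apply this to the conjugate subgroups $\Gamma_{ij}$. For (b), note that the ideal generated by $1-h$ in the span of $\Gamma_{12}$ is $\End(P_1\oplus P_2\oplus P_0)$.
\end{proof}

In Section~\ref{sec:isogeny} we also use that $E_\pi(R)$ is normal in $G_\pi(R)$ \cite[Theorem~1.3]{GM}. The case of a trivial involution follows from that of $R[\varepsilon]/(\varepsilon^2)$ with $\bar\varepsilon=-\varepsilon$, which retracts onto $R$. The group $G_{\ad}(R)$ acts on $G_\pi(R)$. It preserves $E_\pi(R)$, which is the commutator subgroup of the preimage of $E_{\ad}(R)$.

\section{The Exceptional Coefficient Ring}\label{sec:ring}

\subsection{Admissible pairs}

Let $m\leq5$. An \emph{admissible pair} in a ring $S$ is a map $\nu\colon R\to S$ together with an element $\delta\in S$ such that, for all $t,t'\in R$,
\begin{enumerate}[label=(P\arabic*)]
\item $\nu(\pm1)=\pm1$ and $\nu(tt')=\nu(t)\nu(t')$;
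\item $\nu(t+t')=\bigl(\nu(t)+\nu(t')\bigr)\bigl(1+\frac12\delta^2\nu(t)\nu(t')\bigr)$;
\item $\delta\nu(\bar t)=\delta\nu(t)=\delta\nu(t)^3$.
\end{enumerate}
For $t\in R$, let $[t]\colon\Omega\to\{0,\pm1\}$ be the lift of $\omega\mapsto\omega(t)$. Then $\nu_0(t)=(t,[t])$ and $\delta_0=(0,\sqrt{-3})$ form an admissible pair in $\wt R$.

\begin{lemma}\label{lem:presentation}
Every admissible pair in $S$ is the image of $(\nu_0,\delta_0)$ under a unique ring homomorphism $\wt R\to S$. Moreover, $\wt R$ is generated over $\Zh$ by $\nu_0(R)$ and $\delta_0$, and $\delta\nu(\fa_R)=0$ for every admissible pair.
\end{lemma}

\begin{proof}
Write $\fa=\fa_R$. It contains $2^3-2$, hence $3$, and Stone duality gives $R/\fa=C(\Omega,\F_3)$. So $\wt R\to C(\Omega,\cO)$ is surjective with kernel $\fa\times0$.

Let $B$ be the $\Zh$-algebra with generators $\nu(t),\delta$ and relations (P1)--(P3). We must show that $B\to\wt R$ is bijective. By (P1), $\nu$ is odd and $\nu(0)=0$. The set $\{t\mid\delta\nu(t)=0\}$ is an ideal by (P1) and (P2), and it contains $\fa$ by (P2) and (P3). Hence $\nu(t+t')=\nu(t)+\nu(t')$ whenever $t'\in\fa$. It follows that $\nu(\fa)$ is an ideal of $B$, mapped bijectively onto $\fa\times0$.

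Modulo $\nu(\fa)$, the map $\nu$ factors through $C(\Omega,\F_3)$. It is multiplicative, and by (P2) it is additive on functions with disjoint supports. The equality $\nu(2)=\nu(-1)$ gives $\delta^2=-3$. Thus $1_U\mapsto\nu(1_U)$, for $U\subseteq\Omega$ open and closed, and $\sqrt{-3}\mapsto\delta$ define a homomorphism $C(\Omega,\cO)\to B/\nu(\fa)$. It is surjective, because every $\F_3$-valued function is $1_U-1_{U'}$ with $U\cap U'=\emptyset$. It is also a section of $B/\nu(\fa)\to C(\Omega,\cO)$. The latter map is therefore bijective, and so is $B\to\wt R$.
\end{proof}

\subsection{Formulas on the generators}

Given an admissible pair, form $\sA,\sB$ from $v=(1,0)^{\mathsf t}$ and $f=(\delta,1)$, and put
\begin{equation}\label{eq:constants}
 \eta=1+\delta^2,\qquad \beta=\eta^{-2}\quad(m=4),\qquad\beta=-2\eta^{-3}\quad(m=5).
\end{equation}
With $\chi(s)=1+\frac12\delta\nu(s)+\frac12\delta^2\nu(s)^2$, consider the assignment
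\begin{equation}\label{eq:formulas}
\begin{gathered}
 w_i\mapsto\ell_i(w),\qquad
 x_i(s)\mapsto\ell_i(X(s)),\quad X(s)=\begin{pmatrix}1&\chi(s)^2\nu(s)\\0&\chi(s)\end{pmatrix},\\
 u(t)\mapsto U(t)=1+Y+\tfrac12\eta^2Y^2,\quad Y=\nu(t)\sA+\beta\nu(\bar t)\sB.
\end{gathered}
\end{equation}
The embedding $\wt R\subseteq R\times\prod_\Omega\cO$ shows that $\eta(1+\delta^2/2)=1$, $\chi(s)^3=1$, $\chi(1)-\chi(1)^2=\delta$ and $U(t)U(-t)=1$. For the last identity, use $\eta=1$, $Y^3=0$ in the factor $R$, and $\eta=-2$, $Y^3=-\frac34Y$ in the factors $\cO$. So all these matrices are invertible.

A homomorphism $E_m(R)\to\PGL_m(S)$ satisfying \eqref{eq:formulas} is denoted by $\rho_{\nu,\delta}$. We show in Proposition~\ref{prop:existence} that it always exists. If $\delta=0$, then $\nu$ is a ring homomorphism and $\rho_{\nu,0}=\nu_*$. For $m\geq6$, an admissible pair will mean a pair $(\nu,0)$ with $\nu$ a ring homomorphism, and we put $\rho_{\nu,0}=\nu_*$.

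\subsection{Uniqueness of the parameters}

The use of the trace of $w_1$ and of the matrix $T$ in the next lemma comes from \cite{BM2}.

\begin{lemma}\label{lem:unique}
Let $m\geq4$ and $g\in\PGL_m(S)$.
\begin{enumerate}[(a)]
\item $\nu(t)$ is a matrix coefficient of $\rho_{\nu,\delta}(u(t))\in\End_S(M_m(S))$, in a position depending only on $m$.
\item If $i_g\circ\rho_{\nu,\delta}=\rho_{\nu',\delta'}$, then $g=1$ and $(\nu,\delta)=(\nu',\delta')$. In particular, the image of $\rho_{\nu,\delta}$ has trivial centralizer.
\item If $m\leq5$ and $i_g\circ\rho_{\nu,\delta}=\rho_{\nu,\delta}\circ i_T$, then $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\leq5$, the second row of $U(t)$ is that of the identity matrix, so $\nu(t)=U(t)_{1m}(U(t)^{-1})_{22}$. The same formula inside $\Gamma_{12}$ proves (a) for all $m$.

For (b) and (c) we may assume that $S$ is local and $g$ is represented by a matrix $G$. If $m\geq6$, then $G$ commutes with $E_m(\Zh)$ up to a character. The character is trivial and $G$ is scalar by Lemma~\ref{lem:generation}, and (a) gives $\nu=\nu'$.

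Let $m\leq5$. The matrices $\ell_i(w)^{\pm1}$ all have the same trace, $2$ or $1$, which is a unit. So $G$ conjugates $\ell_i(w)$ exactly to itself in (b), and exactly to its inverse in (c). Hence $G$ commutes with $h$ and is block diagonal. Since $\ell_i(X(s))$ is the identity on one block, the conjugation formulas for these matrices are exact too. Their determinant is $\chi(s)$ for $m=4$ and $\chi(s)^2$ for $m=5$. As $\chi(1)^3=1$, in (c) we get $\chi(1)=1$, so $\delta=0$. In (b) we get $\chi(1)=\chi'(1)$, so $\delta=\delta'$.

To finish (b), note that $X(1)=\chi(1)+\chi(1)^2vf$, and that $v,wv$ and $f,fw$ are bases. Thus $w$ and $X(1)$ generate $M_2(S)$, and $G$ is scalar on each block. Projective commutation with $U(1)$ makes the two scalars equal. Hence $g=1$, and $\nu=\nu'$ by (a).
\end{proof}

\section{Homomorphisms in Types \texorpdfstring{${}^2A_3$ and ${}^2A_4$}{2A3 and 2A4}}\label{sec:rank2}

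Until Subsection~\ref{ss:existence}, $S$ is a strictly henselian local ring. Thus elements of $\PGL_m(S)$ lift to matrices, units are squares, and Azumaya algebras are matrix algebras. We shall prove the following.

\begin{prop}\label{prop:local}
Let $m\in\{4,5\}$. Every nontrivial homomorphism $\rho\colon E_m(R)\to\PGL_m(S)$ is conjugate to one satisfying \eqref{eq:formulas} for some admissible pair.
\end{prop}

\subsection{Reduction modulo the radical}

As in the classical approach \cite{Di,GoM,Ze}, we begin with the eigenspaces of an involution. Let $k$ be an algebraic closure of the residue field, $V=S^m$ and $V_k=V\otimes k$. A \emph{lift} of $A\in E_m(R)$ is a matrix representing $\rho(A)$. Let $\wt L_i$ be the group of all lifts of elements of $\ell_i(L)$. The following facts hold for every $m\geq4$.
\begin{enumerate}[label=(O\arabic*)]
\item A lift of $h$ is semisimple and not scalar on $V_k$. Indeed, $\rho(h)\ne1$ by Lemma~\ref{lem:generation}(a), and a linear involution of $M_m(S)$ with trivial reduction is trivial.
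\item The commutator of lifts of two commuting elements is a scalar $m$-th root of unity, multiplicative in each argument.
\item If $\wt L_i$ acts by scalars on two subquotients of $V_k$, then a lift of $\ell_i(-1)$ has the same eigenvalue on both. Indeed, the ratio of the two characters is a character of $L$, which kills $-1$ by \eqref{eq:Lab}.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
After conjugation, there is a homomorphism $\psi\colon L\to\GL_2(S)$ whose image spans $M_2(S)$, such that $\psi(-1)=-1$ and $\rho(\ell_i(A))=[\ell_i(\psi(A))]$ for $i=1,2$.
\end{lemma}

\begin{proof}
By (O2), \eqref{eq:Lab} and $3\nmid m$, the groups $\wt L_1,\wt L_2$ commute with each other and with the lifts of $h$. Each composition factor of $V_k$ under $\wt L_1\wt L_2$ is a tensor product $W_1\otimes W_2$ of irreducible modules. Call $(\dim W_1,\dim W_2)$ its \emph{shape}. By (O1) there are at least two factors, and by (O1) and (O3) some factor has $\dim W_1\geq2$. By (R3) the list of shapes is symmetric.

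For $m=4$ the list is therefore $(2,1),(1,2)$. For $m=5$ it is $(2,2),(1,1)$ or $(2,1),(1,2),(1,1)$. In the last case (O3) applies to $h=\ell_1(-1)=\ell_2(-1)$ with both indices and contradicts (O1). Choose a lift of $h$ with square $1$ that equals $-1$ on the first factor in the list. Its eigenspaces give a decomposition $V=V_-\oplus V_+$ into invariant free modules lifting the two factors.

\emph{Type ${}^2A_3$.} By Burnside's theorem and Nakayama's lemma, $\wt L_1$ spans $\End V_-$ and $\wt L_2$ spans $\End V_+$. Each group is then scalar on the other summand. Normalizing these scalars to $1$ gives linear representations of $L$ on $V_-$ and on $V_+$. Both send $-1$ to a nontrivial central involution, that is, to $-1$. So a lift of $\varpi$ preserves or exchanges $V_-$ and $V_+$. It exchanges them, since it conjugates $\wt L_1$ to $\wt L_2$, and it identifies the two representations.

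\emph{Type ${}^2A_4$.} Normalize the lifts to be $1$ on $V_+$. We get commuting representations $\psi_1,\psi_2$ of $L$ on $V_-$, conjugate under a lift of $\varpi$, with $\psi_i(-1)=-1$. Let $\mathcal A_i$ be the span of $\psi_i(L)$. Choose $A_1,\dots,A_4\in\mathcal A_1$ and $B_1=1,B_2,B_3,B_4\in\mathcal A_2$ reducing to bases of $\End W_1$ and $\End W_2$. The products $A_iB_j$ form a basis of $\End V_-$.

The map $M\mapsto([M,B_j])_j$, with additive commutators, kills $\mathcal A_1$. On the span of the $A_iB_j$ with $j>1$ it is injective over $k$, hence injective. So $A_1,\dots,A_4$ is a basis of $\mathcal A_1$. Thus $\mathcal A_1$ is an Azumaya algebra, $\mathcal A_2\cong\mathcal A_1\cong M_2(S)$, and $\mathcal A_1\otimes\mathcal A_2=\End V_-$. This identifies $V_-$ with $S^2\otimes S^2$ as required.
\end{proof}

\subsection{Normalization of the root images}

Put $X(s)=\psi(x(s))$. The matrix $\ell_1(-1)$ over $S$, again written $h$, is a lift of $h$. Define
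\[
 U(t)=[\wt u,h]=\wt u\,h\,\wt u^{-1}h,\qquad\text{where $\wt u$ is any lift of $u(t/2)$.}
\]
This is a lift of $u(t)$, independent of the choice of $\wt u$. It commutes exactly with $\ell_i(X(s))$, because that matrix commutes with $h$ and commutes with $\wt u$ up to a scalar. By construction $hU(t)h=U(t)^{-1}$.

Taking $\wt u=U(t/2)^{\pm1}$ gives $U(t)=U(t/2)^2$ and $U(-t)=U(t)^{-1}$. A lift of the element $z^2$ in (R2) commutes with $h$, by (O2) and $h^2=1$. Hence $U(t+t')=[U(t/2)U(t'/2),h]$, that is,
\begin{equation}\label{eq:Uadd}
 U(t+t')=U(t/2)\,U(t')\,U(t/2).
\end{equation}

\begin{lemma}\label{lem:shape}
After a change of basis of $S^2$, we have $\psi(w)=w$, and there is $a\in S$ with $a^3=1$ for which the following holds. Put $\delta=a-a^2$, $v=(1,0)^{\mathsf t}$, $f=(\delta,1)$ and $N=vf$. Then
\begin{gather*}
 X(s)=\chi(s)+p(s)N=\begin{pmatrix}1&p(s)\\0&\chi(s)\end{pmatrix},\qquad \chi(s)+\delta p(s)=1,\\
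 U(t)=1+b(t)\sA+c(t)\sB+q(t)\sZ,\qquad q(t)=2b(t/2)c(t/2),
\end{gather*}
for some functions $\chi,p,b,c$ with values in $S$. Here $\chi$ is a character of the additive group $R^+$ with $\chi^3=1$, the functions $b,c$ are odd, $\chi(1)=a$ and $p(1)=a^2$.
\end{lemma}

\begin{proof}
Write $U(t)=U_0(t)+Y(t)$, with $U_0(t)$ block diagonal and $Y(t)$ block off-diagonal. Commutation with $\ell_i(X(s))$ has the following meaning. For $m=4$, all columns and rows of both blocks of $Y(t)$ are fixed by $X(s)$. For $m=5$, both blocks are fixed by $X(s)\otimes1$ and $1\otimes X(s)$.

Some $Y(t)$ has a unit entry. Otherwise all $U(t)=[U(t/2),h]$ would be trivial over $k$, contrary to (O1) and Lemma~\ref{lem:generation}(a). So some unimodular column or row is fixed by all $X(s)$. In particular, $X=X(1)$ satisfies $\det(X-1)=0$. Also $X\neq1$ over $k$, again by (O1) and Lemma~\ref{lem:generation}(a). Hence the columns fixed by $X$ form a direct summand $Sv$ of rank one, stable under all $X(s)$.

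Since $\psi$ is irreducible over $k$, the vectors $v$ and $-\psi(w)v$ form a basis. In this basis $\psi(w)=w$ and $X=\left(\begin{smallmatrix}1&p\\0&a\end{smallmatrix}\right)$. The Cayley--Hamilton theorem gives
\[
 1=(Xw)^3=(p^2-a)Xw+pa.
\]
Therefore $a^3=1$ and $p=a^2$, which means $X=a+a^2N$. The rows fixed by $X$ are the multiples of $f$.

The centralizer of $N$ is $S+SN$, so $X(s)=\chi(s)+p(s)N$. This matrix multiplies both $v$ and $f$ by $\chi(s)+\delta p(s)$, which must therefore be $1$. Then $\chi(s)=\det X(s)$, and $\chi^3=1$ by \eqref{eq:Lab}.

The description of the fixed columns and rows gives $Y(t)=b(t)\sA+c(t)\sB$. Since $U(-t)=U(t)^{-1}=U_0(t)-Y(t)$, the functions $b,c$ are odd and $U_0(t)^2-Y(t)^2=1$. Hence $U_0(2t)=U_0(t)^2+Y(t)^2=1+2b(t)c(t)\sZ$.
\end{proof}

From $a^3=1$ we get $\delta^3=-3\delta$. So $\eta=1+\delta^2$ is a unit, and
\begin{equation}\label{eq:eta}
 \delta\eta=-2\delta,\qquad\eta^{-1}=1+\tfrac12\delta^2=a^2+\tfrac12\delta.
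\end{equation}
Define $\beta$ by \eqref{eq:constants}.

\subsection{The commutator relation}

\begin{lemma}\label{lem:equations}
After conjugation by a matrix that is scalar on each block, put $\nu=b$ and $\nu^*=\beta^{-1}c$. Then $q=\frac12\eta^2bc$, and for $r\in\{\nu,\nu^*\}$, $s\in R^+$ and $t,t'\in R$,
\begin{gather}
 r(s)=\chi(s)p(s),\qquad r(st)=\chi(st\bar t)\,p(s)\,r(t),\label{eq:e1}\\
 \nu(t\bar t)=\nu(t)\nu^*(t),\label{eq:e2}\\
 \delta r(t)=\delta r(t)\,\nu(t\bar t),\label{eq:e3}\\
 r(t+t')=\gamma(t')r(t)+\gamma(t)r(t'),\qquad\gamma(t)=1+\tfrac12\delta^2\nu(t\bar t).\label{eq:e4}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $r$ denotes $b$ or $c$, and $\gamma(t)$ denotes $1+\delta^2q(t)$. By \eqref{eq:Uadd} and \eqref{eq:Z},
\[
 U(t+t')+U(t-t')=2\bigl(1+q(t')\sZ\bigr)U(t).
\]
Thus $r(t+t')+r(t-t')=2\gamma(t')r(t)$. Exchanging $t,t'$ and adding gives the first formula in \eqref{eq:e4}. In particular, $r(2t)=2\gamma(t)r(t)$.

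\emph{The two sides of} (R4). Write $b,c,q,\gamma$ for the values at $t$, and put $s'=st\bar t$. Let
\[
 y=(1,-\delta)^{\mathsf t},\qquad y^*=(0,1),\qquad v'=wv=(0,-1)^{\mathsf t},\qquad f'=fw^{-1}=(1,-\delta).
\]
Then $X(s)=1+p(s)yy^*$, $f'y=\eta$ and $y^*v'=-1$. Put also
\[
 y_t=y+\eta\delta q\,v'=\bigl(1,\,-\delta(1+\eta q)\bigr)^{\mathsf t},\qquad
 y_t^*=y^*-\delta q\,f'=(-\delta q,\ \gamma).
\]
The lift $U'(t)=\ell_2(w)U(t)\ell_2(w)^{-1}$ of $u'(t)$ is, for $m=4$ and $m=5$ respectively,
\[
 \begin{pmatrix}1+\delta qN&b\,vf'\\c\,v'f&1+\delta q\,v'f'\end{pmatrix},\qquad
 \begin{pmatrix}1+q\,N\otimes v'f'&b\,v\otimes v'\\c\,f\otimes f'&\gamma\end{pmatrix}.
\]
Its inverse is obtained by changing the signs of $b$ and $c$. Hence $U'(t)\ell_2(X(s))U'(t)^{-1}$ is
\[
 1+p(s)\begin{pmatrix}\eta bc\,N&\eta b\,vy_t^*\\c\,y_tf&y_ty_t^*\end{pmatrix},\qquad
 1+p(s)\begin{pmatrix}1\otimes yy^*+q\,N\otimes M&b\,v\otimes y_t\\\eta c\,f\otimes y_t^*&\eta\delta bc\end{pmatrix},
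\]
where $M=\eta v'y_t^*-yf'$, so that $M_{11}=-1$. By (R4) this equals $\lambda\,\ell_1(X(s'))U(st)\ell_2(X(s))$ for a unit $\lambda$, that is,
\[
 \lambda\begin{pmatrix}X(s')+\delta q(st)N&b(st)\,vf\\c(st)\,vf&*\end{pmatrix},\quad
 \lambda\begin{pmatrix}X(s')\otimes X(s)+q(st)N\otimes N&b(st)\,v\otimes v\\c(st)\,f\otimes f&*\end{pmatrix}.
\]

\emph{The upper left block.} The matrices $1,N$ are part of a basis of $M_2(S)$. Comparing the coefficients of $1$, in the first tensor factor if $m=5$, gives $\lambda=\chi(s')^{-1}$. Next compare the coefficients of $N$, taking the $(1,1)$-entry of the second factor if $m=5$. For $s=1$ this gives
\begin{equation}\label{eq:diag}
 p(t\bar t)+\delta q=\chi(t\bar t)\,a^2\cdot\begin{cases}\eta bc,&m=4,\\-q,&m=5.\end{cases}
\end{equation}

\emph{The off-diagonal blocks.} Each of the two functions $r$ satisfies one of the equations
\[
 p(s)r(t)\,y_t=\lambda r(st)\,v,\qquad \eta p(s)r(t)\,y_t^*=\lambda r(st)\,f.
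\]
For $s=1$, either equation implies $\delta r(t)(1+\eta q)=0$. By \eqref{eq:eta}, this gives
\begin{equation}\label{eq:off}
 \delta r(t)=2\delta q\,r(t),\qquad\text{and hence}\qquad\gamma\,r(t)=\eta^{-1}r(t).
\end{equation}
Either equation now yields $r(st)=\chi(st\bar t)p(s)r(t)$. Moreover $r(2t)=2\eta^{-1}r(t)$, so $q=\frac12\eta^2bc$.

\emph{Conclusion.} Put $P=\beta^{-1}bc$. In both types $2\delta q=\delta P$, and the last factor in \eqref{eq:diag} is $\eta^{-1}P$. The formula for $r(st)$ with $s=1$ gives $\chi(t\bar t)P=aP$. So \eqref{eq:diag} reads $p(t\bar t)=(\eta^{-1}-\frac12\delta)P=a^2P$, and
\[
 \chi(t\bar t)\,p(t\bar t)=\beta^{-1}b(t)c(t).
\]
For $t=1$ this says $b(1)c(1)=\beta$. Rescale one block so that $b(1)=1$; this changes neither $bc$ nor $\psi$. Then $\nu(1)=\nu^*(1)=1$, and \eqref{eq:e1} follows. The last display becomes \eqref{eq:e2}. Finally, $2\delta q=\delta\nu(t\bar t)$ turns \eqref{eq:off} into \eqref{eq:e3} and gives the stated value of $\gamma$.
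\end{proof}

\subsection{Coefficient recovery}

\begin{lemma}\label{lem:recovery}
The pair $(\nu,\delta)$ is admissible, and $\nu^*(t)=\nu(\bar t)$.
\end{lemma}

\begin{proof}
\emph{Symmetric factors.} From $\chi+\delta p=1$ we get
\begin{equation}\label{eq:chi}
 \delta\nu(s)=\chi(s)-\chi(s)^2\qquad(s\in R^+).
\end{equation}
So $\chi(s)-1$ and $\delta\nu(s)$ differ by a unit factor. Fix $t$ and put $j=t\bar t-1$. Taking $s=1$ in \eqref{eq:e1} gives $(\chi(j)-1)r(t)=0$, hence $\delta\nu(j)r(t)=0$. By \eqref{eq:e1}, $\nu(sj)$ is a multiple of $\nu(j)$. Therefore $(\chi(sj)-1)r(t)=0$, and \eqref{eq:e1} becomes
\begin{equation}\label{eq:semilinear}
 r(st)=\nu(s)r(t)\qquad(s\in R^+,\ t\in R).
\end{equation}
In particular, \eqref{eq:e4} gives (P2) for arguments in $R^+$.

\emph{Anti-invariant parameters.} The set $I=\{t\in R\mid\delta\nu(t)=0\}$ is an $R^+$-submodule, by \eqref{eq:e4} and \eqref{eq:semilinear}. Multiply \eqref{eq:e3} for $r=\nu$ by $\nu^*(t)$. For every norm $s=t\bar t$ we get $\delta\nu(s)=\delta\nu(s^2)$, so $s^2-s\in I$ by (P2).

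Let $\xi\in R^-$. Both $s=-\xi^2$ and $1+s=(1+\xi)(1-\xi)$ are norms. Hence $s^2-s$ and $s^2+s$ lie in $I$, and so does $\xi^2$. Now \eqref{eq:e3} gives $\delta r(\xi)=0$, and \eqref{eq:e4} gives $r(t+\xi)=r(t)+r(\xi)$.

The elements $1+\xi$ and $1-\xi$ have the same norm, so \eqref{eq:e2} gives $\nu^*(\xi)=-\nu(\xi)$. Consequently $\nu^*(t)=\nu(\bar t)$ and $\delta\nu(\bar t)=\delta\nu(t)$ for all $t$. Equations \eqref{eq:e2}--\eqref{eq:e4} now give (P2) and (P3).

\emph{Multiplicativity.} By (P2), $\nu$ is additive whenever one argument lies in $I$. By \eqref{eq:e2}, $\nu(\xi^2)=\nu(\xi)^2$ for $\xi\in R^-$. Writing
\[
 \xi\xi'=\Bigl(\frac{\xi+\xi'}2\Bigr)^2-\Bigl(\frac{\xi-\xi'}2\Bigr)^2,
\]
we obtain $\xi\xi'\in I$ and $\nu(\xi\xi')=\nu(\xi)\nu(\xi')$. In the expansion of $(s+\xi)(s'+\xi')$, with $s,s'\in R^+$, all terms except $ss'$ lie in $I$. Together with \eqref{eq:semilinear}, this proves (P1).
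\end{proof}

By \eqref{eq:chi} and $\chi^3=1$, we have $\chi(s)=1+\frac12\delta\nu(s)+\frac12\delta^2\nu(s)^2$. Also $p(s)=\chi(s)^2\nu(s)$. The matrices $X(s)$ and $U(t)$ are therefore those of \eqref{eq:formulas}. This proves Proposition~\ref{prop:local}.

\subsection{Construction of the universal homomorphism}\label{ss:existence}

\begin{prop}\label{prop:existence}
The homomorphism $\rho_{\nu,\delta}$ exists for every admissible pair in every ring.
\end{prop}

\begin{proof}
We may assume $m\leq5$. By Lemma~\ref{lem:presentation}, it suffices to treat $(\nu_0,\delta_0)$.

First let $R=\F_3$, so that $\wt R=\cO$, $E_4(R)=\Sp_4(\F_3)$ and $E_5(R)\cong\PSp_4(\F_3)$. The Weil representation of $\Sp_4(\F_3)$ is the sum of irreducible complex representations of degrees $4$ and $5$ \cite{Ge}. So there is a nontrivial homomorphism $E_m(\F_3)\to\PGL_m(\mathbb C)$. By Proposition~\ref{prop:local}, a conjugate of it is the specialization of \eqref{eq:formulas} along a ring homomorphism $\cO\to\mathbb C$. Such a homomorphism is injective. Thus the matrices \eqref{eq:formulas} over $\cO$ satisfy every relation of $E_m(\F_3)$ up to a scalar.

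For general $R$, evaluate a relation of $E_m(R)$ on the matrices \eqref{eq:formulas} over $\wt R\subseteq R\times\prod_\Omega\cO$. In the factor $R$ they are the original generators, so the result is $1$. In the factor indexed by $\omega$ we are evaluating the image of the relation in $E_m(\F_3)$, so the result is scalar. Hence it is scalar over $\wt R$.
\end{proof}

We define $\rho_R=\rho_{\nu_0,\delta_0}$ for $m\leq5$, and we let $\rho_R$ be the natural map for $m\geq6$. It kills the center by Lemma~\ref{lem:unique}(b).

\section{Higher Rank and Arbitrary Target Rings}\label{sec:global}

\subsection{Types \texorpdfstring{${}^2A_\ell$ with $\ell\geq5$}{2Al with l at least 5}}

\begin{prop}\label{prop:higher}
Let $m\geq6$ and let $S$ be strictly henselian. Every nontrivial homomorphism $\rho\colon E_m(R)\to\PGL_m(S)$ is conjugate to $\mu_*$ for a ring homomorphism $\mu\colon R\to S$.
\end{prop}

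\begin{proof}
We first find a decomposition $V=V_0\oplus\dots\oplus V_n$, with $V_i$ of the same rank as $P_i$, having the following property.
\begin{itemize}
\item[$(*)$] Each $\Gamma_{ij}$ lifts to a linear representation that is trivial on $V_l$ for $l\neq0,i,j$. On $V_i\oplus V_j\oplus V_0$, in suitable bases of the three summands, it is induced by a ring homomorphism.
\end{itemize}
The verification of $(*)$ is the same for all pairs, and we give it for $\Gamma_{12}$.

\emph{Even $m$.} Let $L_i$ be the copy of $L$ acting on $P_i$, let $h_i$ be its element $-1$, and let $\wt L_i$ be its group of lifts. For distinct $i,j,l$, the perfect group $\Gamma_{jl}$ commutes with $L_i$, so their lifts commute by (O2). In particular, the $\wt L_i$ commute pairwise. The lifts of $h_i$ are central in $\wt L_i$ by (O2) and \eqref{eq:Lab}.

By (O1) and (O3), some composition factor $W_1\otimes\dots\otimes W_n$ of $V_k$ has $d\geq1$ tensor factors of dimension at least two. Permuting the planes gives $\binom nd2^d\leq2n$. As $n\geq3$, this forces $d=1$. So $V_k$ has $n$ composition factors of dimension two, one for each $\wt L_i$. By (O1) and (O3), $h_i$ has a lift of order two that is $-1$ on the $i$-th factor and $1$ on the others. Its $(-1)$-eigenspace $V_i$ has rank two, $V=\bigoplus V_i$, and $\wt L_i$ spans $\End V_i$.

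Lifts of $\Gamma_{12}$ preserve $V_1\oplus V_2$ and are scalar on each $V_l$ with $l>2$. These scalars coincide because $\Gamma_{12}$ is perfect, and we normalize them to $1$. By Proposition~\ref{prop:local}, the representation on $V_1\oplus V_2$ is projectively some $\rho_{\nu,\delta}$, with blocks $V_1$ and $V_2$. A lift of the element $\varpi$ of $\Gamma_{23}$ exchanges $V_2,V_3$ and commutes with $\wt L_1$. So the normalized lift of $x_1(1)$ is the identity on $V_2$, and its determinant is $\chi(1)$. Perfectness gives $\chi(1)=1$, that is, $\delta=0$. The representation then differs from $\nu_*$ by a character of $\Gamma_{12}$, which is trivial. This proves $(*)$.

\emph{Odd $m$: the decomposition.} Let $h_{ij}$ be $-1$ on $P_i\oplus P_j$ and $1$ on the other summands. These elements generate a group $\Delta$ of order $2^{n-1}$. Since $m$ is odd, each element of $\Delta$ has a unique lift with square $1$ and determinant $1$. By (O2) these lifts form a representation of $\Delta$. The characters of $\Delta$ correspond to subsets of $\{1,\dots,n\}$ up to complement, and their multiplicities in $V$ are invariant under permutations.

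In this step we take $L$ over $\Zh$. By \eqref{eq:Lab}, the commutator pairing of $\wt L_1$ and $\wt L_2$ is determined by its value on $x_1(1),x_2(1)$, which is a cube root of unity. Conjugation by $\varpi$ inverts this value, so the two groups commute. They also commute with the lifts of $h=h_{12}$. Some composition factor $F=W_1\otimes W_2$ of $V_k$ has both dimensions at least two. Otherwise the symmetry of the shapes and the oddness of $m$ would give a factor of shape $(1,1)$, and (O3) would contradict (O1).

The subgroup $\Delta_0$ of elements with equal signs on $P_1,P_2$ has index two, and its lifts commute with $\wt L_1\wt L_2$. Let $V'$ be an eigenspace of $\Delta_0$ in $V_k$ having $F$ as a composition factor. It is the sum of two weight spaces of $\Delta$, the eigenspaces of $h_{23}$ on $V'$. We claim that both have dimension at least two.

The element $h_{23}$ normalizes $\wt L_1$ and $\wt L_2$. So $V'$ has a subquotient stable under $h_{23}$ of the form $F$ or $F\oplus h_{23}F$. In the second case the claim is clear. In the first, $h_{23}$ acts on $F$ as $k_1\otimes k_2$, with $k_1^2,k_2^2$ scalar. Here $k_1$ is not scalar. Otherwise the lifts of $x_1(2s)=[x_1(s),h_{23}]$, and hence all of $\wt L_1$, would be scalar on $F$. So each eigenspace of $k_1\otimes k_2$ has dimension at least $\dim W_2$, proving the claim.

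Thus some nontrivial character of $\Delta$ has multiplicity at least two, and its orbit has at most $n$ elements. It therefore corresponds to a singleton, or else $n=4$ and it corresponds to a pair. In the latter case the pairs occupy at least six of the nine dimensions, so singletons do not occur. Then $\rho(h_{12}h_{34})=1$, which is impossible because $h_{12}h_{34}$ inverts every $u(t)$. Hence the singletons give weight spaces $V_1,\dots,V_n$ of rank two. The remaining summand $V_0$ has rank one and trivial weight.

\emph{Odd $m$: proof of $(*)$.} A lift $\wt u$ of $u(t/2)$ commutes with the lifts of $h_{jl}$ for $j,l>1$, by (O2). So it preserves $V_0\oplus V_1$. If $n\geq4$, it also preserves each of $V_2,\dots,V_n$. If $n=3$, the factor $F$ must be $(V_1\oplus V_2)\otimes k$, so $\wt L_1\wt L_2$ spans $\End(V_1\oplus V_2)$. The corresponding two subgroups for $\Gamma_{23}$ then span $\End(V_2\oplus V_3)$. They commute with $\wt u$ by (O2) and \eqref{eq:Lab}, as $m=7$. So $\wt u$ is scalar on $V_2\oplus V_3$.

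In both cases the lift $[\wt u,h_{12}]$ of $u(t)$ is the identity on $V_2\oplus\dots\oplus V_n$. The same argument applies to the other short roots of $\Gamma_{12}$, and these elements generate $\Gamma_{12}$. We obtain a linear representation on $V_1\oplus V_2\oplus V_0$, which is projectively some $\rho_{\nu,\delta}$. The element $h_{23}$ acts on $\Gamma_{12}$ as $i_T$, so $\delta=0$ by Lemma~\ref{lem:unique}(c). As before, the representation is $\nu_*$. In the same basis $h_{23}$ acts as a scalar multiple of $T$, by Lemma~\ref{lem:generation}(b). The scalar is $1$, as we see on $V_0$. So the basis is compatible with the three summands, and $(*)$ holds.

\emph{Choice of bases.} Fix bases of $V_0,V_1,V_2$ in which $\Gamma_{12}$ acts by $\mu_*$. For $j>2$ choose a monomial matrix $\varpi_j\in\Gamma_{2j}$ over $\Zh$ that exchanges $P_2,P_j$ and fixes $P_0$ pointwise. By $(*)$ it has a lift that exchanges $V_2,V_j$ and is the identity on the other summands. Choose the basis of $V_j$ so that $V_2\to V_j$ has the same matrix as $P_2\to P_j$. Then $\rho=\mu_*$ on each $\Gamma_{1j}=\varpi_j\Gamma_{12}\varpi_j^{-1}$, and hence everywhere.
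\end{proof}

\subsection{Concluding the proof of Theorem~A}

We glue the local data by their uniqueness, as is done for automorphisms in \cite{BM3}.

Let $S$ be arbitrary. The $(-1)$-eigenspace of $\rho(h)$ on $M_m(S)$ is finitely generated and projective, so its support is defined by an idempotent $e$. Over $(1-e)S$ we have $\rho(h)=1$, and $\rho$ is trivial by Lemma~\ref{lem:generation}(a). No other idempotent can work, since $\rho_{\nu,\delta}(h)\neq1$ over every nonzero ring. Replacing $S$ by $eS$, we may assume that $\rho$ is nontrivial over every strict henselization $S_{\mathfrak p}^{\mathrm{sh}}$. By Propositions~\ref{prop:local} and~\ref{prop:higher}, over $S_{\mathfrak p}^{\mathrm{sh}}$ it equals $i_{g_{\mathfrak p}}\circ\rho_{\nu_{\mathfrak p},\delta_{\mathfrak p}}$.

Let $\rho_0$ be the pullback of $\rho$ to $E_m(\Zh)$. For an $S$-algebra $B$, let $\mathcal X(B)$ be the set of pairs $(g,\wt\mu_0)$, with $g\in\PGL_m(B)$ and $\wt\mu_0\colon\wt{\Zh}\to B$, such that $\rho_0=i_g\circ\wt\mu_{0*}\circ\rho_{\Zh}$ over $B$. By Lemma~\ref{lem:generation}(c), $\mathcal X$ is an affine $S$-scheme of finite presentation. By Lemma~\ref{lem:unique}(b), each $\mathcal X(B)$ has at most one element.

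The scheme $\mathcal X$ has a point over every $S_{\mathfrak p}^{\mathrm{sh}}$. By uniqueness and faithfully flat descent, this point is defined over $S_{\mathfrak p}$. By finite presentation it extends to a neighborhood of $\mathfrak p$, and by uniqueness these extensions glue. We obtain $g\in\PGL_m(S)$ and $\delta\in S$ inducing all $g_{\mathfrak p}$ and $\delta_{\mathfrak p}$.

Define $\nu(t)\in S$ as the coefficient of $g^{-1}\rho(u(t))g$ specified in Lemma~\ref{lem:unique}(a). It induces $\nu_{\mathfrak p}(t)$ for every $\mathfrak p$. Since $S$ embeds in $\prod S_{\mathfrak p}^{\mathrm{sh}}$, the pair $(\nu,\delta)$ is admissible and $\rho=i_g\circ\rho_{\nu,\delta}$. Lemma~\ref{lem:presentation} provides $\wt\mu$, and Lemma~\ref{lem:unique}(b) gives uniqueness. \qed

\section{Epimorphisms and Isomorphisms for All Isogeny Types}\label{sec:isogeny}

From now on $S$ also carries an involution.

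\subsection{The exceptional automorphisms}\label{ss:theta}

Let $m\leq5$, and let $(\mu,\delta)$ be an admissible pair with $\delta^2=0$. Equivalently, $\mu$ is a ring homomorphism and $\delta^2=\delta\mu(\fa_R)=0$. In particular $3\delta=0$.

Let $\rho'_{\mu,\delta}$ be the conjugate of $\rho_{\mu,\delta}$ by $\ell_1(C)\ell_2(C)$, where $C=1-\frac12\delta w$. Then \eqref{eq:formulas} becomes
\begin{equation}\label{eq:firstorder}
\begin{gathered}
 w_i\mapsto\ell_i(w),\qquad x_i(s)\mapsto\ell_i\bigl((1+\delta\mu(s))\,x(\mu(s))\bigr),\\
 u(t)\mapsto1+Y+\tfrac12Y^2,\qquad Y=\mu(t)\sA+\beta\mu(\bar t)\sB.
\end{gathered}
\end{equation}
Here $\beta$ is $1$ or $-2$, and $\sA,\sB$ are formed from $v_\delta=(1,\delta/2)^{\mathsf t}$ and $f_\delta=(\delta/2,1)$. We have $Y^3=0$, $\bar v_\delta^{\,\mathsf t}w=f_{-\bar\delta}$ and $w^{-1}\bar f_\delta^{\,\mathsf t}=-v_{-\bar\delta}$. Applying $\sigma$ to \eqref{eq:firstorder} therefore gives
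\begin{equation}\label{eq:sigma}
 \sigma\circ\rho'_{\mu,\delta}=\rho'_{\mu^\sigma,-\bar\delta},\qquad\text{where }\mu^\sigma(t)=\overline{\mu(\bar t)}.
\end{equation}
For $m\geq6$ put $\rho'_{\mu,0}=\mu_*$; then \eqref{eq:sigma} holds as well.

For $m\leq5$, apply this to the inclusion of $\F_3$ in $\cO/3\cO=\F_3[\varepsilon]$, with $\delta=\varepsilon=-\bar\varepsilon$. As $3\nmid m$, the image of $A\in E_m(\F_3)$ is the class of $(1+\varepsilon\kappa(A))A$ for a unique matrix $\kappa(A)\in M_m(\F_3)$ of trace zero. The map $\kappa$ is a $1$-cocycle for conjugation. It vanishes on the center, and its values are self-adjoint by \eqref{eq:sigma}.

Let $A\in E_m(S)$, or let $m=4$ and $A\in\SU_4(S)$. Every invariant $\F_3$-point of $S$ sends $A$ into $E_m(\F_3)$, because $\SU_4(\F_3)=\Sp_4(\F_3)=E_4(\F_3)$. Evaluating $\kappa$ at all these points defines $\kappa(A)\in M_m(S/\fa_S)$. Following \cite{BM2}, for $\delta\in\mathcal E(S)$ we put
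\[
 \Theta_\delta(A)=\bigl(1+\delta\kappa(A)\bigr)A.
\]

\begin{prop}\label{prop:theta}
The map $\Theta_\delta$ is an automorphism of $E_m(S)$, and of $\SU_4(S)$ if $m=4$. It lifts $\rho'_{\mathrm{id},\delta}$ and fixes scalar matrices, so it descends to every $E_\pi(S)$. Moreover, $\Theta_\delta\Theta_{\delta'}=\Theta_{\delta+\delta'}$.
\end{prop}

\begin{proof}
Since $S^-\subseteq\fa_S$, any two elements of $\mathcal E(S)$ have product zero. By the properties of $\kappa$, the map $\Theta_\delta$ is a homomorphism into $\SU_m(S)$ fixing scalars. In \eqref{eq:firstorder} the coefficient of $\delta$ is polynomial in the parameters and matters only modulo $\fa_S$. So $\Theta_\delta$ lifts $\rho'_{\mathrm{id},\delta}$.

A unitary matrix congruent to $1$ modulo the square-zero ideal $\delta S$ is a product of root elements and a diagonal unitary matrix. Diagonal unitary matrices commute with each other and normalize $E_m(S)$. Since $\Theta_\delta(E_m(S))$ is perfect, it lies in $E_m(S)$. Finally $\Theta_{\delta'}(A)\equiv A\bmod\fa_S$, which gives the addition law and hence bijectivity.
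\end{proof}

\subsection{Elementary groups}

\begin{proof}[Proof of Theorem B]
The map $\varphi$ induces $\rho\colon E_m(R)\to\PGL_m(S)$ with image $E_{\ad}(S)$. In Theorem~A we therefore have $e=1$ and $\rho=i_g\circ\wt\mu_*\circ\rho_R=i_g\circ\rho_{\nu,\delta}$.

\emph{Step 1: $\wt\mu$ is surjective.} Let $S'$ be its image, so that $g^{-1}E_{\ad}(S)g\subseteq\PGL_m(S')$. The commutator map of $\GL_m$ factors through a morphism $\PGL_m\times\PGL_m\to\SL_m$. Hence the algebra automorphism $g^{-1}$ sends all commutators of $E_m(S)$ into $\SL_m(S')$. By Lemma~\ref{lem:generation}(a),(b), it sends $M_m(S)$ into $M_m(S')$. So $S'=S$.

\emph{Step 2: $\delta\in\nu(\fa_R)$.} We may assume $m\leq5$. By Step~1, $\nu(\fa_R)$ is an ideal and $S/\nu(\fa_R)$ is a quotient of $C(\Omega,\cO)$. Each localization of it at a maximal ideal is a quotient of some $\cO_{\mathfrak q}$, with $\mathfrak q$ maximal, through evaluation at a point of $\Omega$.

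Suppose that $\delta$ is nonzero in one of these localizations. Then $S$ maps onto a ring $B$ that is either a finite field of characteristic $p\geq5$ or $\cO/3\cO=\F_3[\varepsilon]$, and $\wt R\to B$ factors through that evaluation. So the image of $\rho$ in $\PGL_m(B)$ has order at most $|\PSp_4(\F_3)|$. But this image contains the image of $E_{\ad}(S)$. In the first case it contains $\PSp_4(\F_p)$, which is larger. In the second case it contains $E_{\ad}(\F_3)\cong\PSp_4(\F_3)$, and also the image of an element $u(t)$ with $t\mapsto\varepsilon$, which is not defined over $\F_3$. Both cases are impossible.

It follows that $\delta^2\in\delta\nu(\fa_R)=0$. So $\mu=\nu$ is a ring homomorphism. Its image contains $\delta$, so it is surjective by Step~1.

\emph{Step 3: the involutions.} After changing $g$, we have $\rho=i_g\circ\rho'_{\mu,\delta}$. Since $\sigma\circ\rho=\rho$, formula \eqref{eq:sigma} and Lemma~\ref{lem:unique}(b) give $\mu^\sigma=\mu$, $\bar\delta=-\delta$ and $\sigma(g)=g$. As $\fa_S=\mu(\fa_R)$, we get $\delta\in\mathcal E(S)$.

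By Proposition~\ref{prop:theta}, $\varphi$ and $i_g\circ\Theta_\delta\circ\mu_*$ agree modulo the center. They are equal because $E_\pi(R)$ is perfect. Uniqueness follows from Lemma~\ref{lem:unique}(b). The last assertions hold because $i_g$ and $\Theta_\delta$ are automorphisms, $\mu_*$ is onto on every root subgroup, and $\mu_*$ kills $u(t)$ for $t\in\ker\mu$.
\end{proof}

\subsection{Full groups}

\begin{proof}[Proof of Theorem C]
All the listed maps are isomorphisms. Conversely, let $\varphi$ be an isomorphism and $\rho\colon G_\pi(R)\to\PGL_m(S)$ the induced map. Apply Theorem~A to its restriction to $E_\pi(R)$. Since $\sigma\circ\rho=\rho$, we have $\bar e=e$.

The group $E_\pi((1-e)S)$ commutes with $\varphi(E_\pi(R))$. By Lemma~\ref{lem:unique}(b), the centralizer of $E_\pi(R)$ in $G_\pi(R)$ maps trivially to $\PGL_m(R)$, so it is central. Hence the perfect group $E_\pi((1-e)S)$ is abelian, and $e=1$. Thus $\rho=i_g\circ\rho_{\nu,\delta}$ on $E_\pi(R)$.

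For $m\leq5$ we have $\det T=1$, with $\sigma(T)=-T$ if $m=4$ and $\sigma(T)=T$ if $m=5$. As observed in \cite{BM2}, $T$ therefore defines an element of $G_\pi(R)$ unless $(m,\pi)=(4,\mathrm{sc})$. Outside that case, $\delta=0$ by Lemma~\ref{lem:unique}(c), and $\rho_{\nu,0}=\nu_*$ extends to $G_\pi(R)$.

In the remaining case $\rho_R$ itself extends to $\SU_4(R)$. Indeed, $\SU_4(R/\fa_R)=C(\Omega,\Sp_4(\F_3))=E_4(R/\fa_R)$. So each $A\in\SU_4(R)$ is $A'A''$ with $A'\in E_4(R)$ and $A''\equiv1\bmod\fa_R$. Send $A$ to $\rho_R(A')[(A'',1)]$. This is a well-defined homomorphism, because its components over $R$ and over each copy of $\cO$ are.

Two homomorphisms that agree on a normal subgroup whose image has trivial centralizer are equal. Hence $\rho=i_g\circ\rho_{\nu,\delta}$ on all of $G_\pi(R)$. Steps~1--3 above used only this form of $\rho$ and the inclusions $E_{\ad}(S)\subseteq\operatorname{im}\rho\subseteq G_{\ad}(S)$. They show that $\rho$ is induced by a map $i_g\circ\Theta_\delta\circ\mu_*$ with $\mu$ surjective, first on $E_\pi(R)$ and then on $G_\pi(R)$.

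If $\mu(t)=0$, then $\varphi(u(t))$ is central, so $u(t)$ is central and $t=0$. Thus $\mu$ is an isomorphism. The automorphism $\tau=(i_g\circ\Theta_\delta\circ\mu_*)^{-1}\circ\varphi$ is trivial modulo the center, as required.
\end{proof}

\begin{proof}[Proof of Corollary D]
The first assertion follows from Theorems~B and~C. For the second, consider a nontrivial homomorphism $E_5(R)\to\PGL_4(B)$ with $B$ strictly henselian. The proof of Proposition~\ref{prop:local} in degree four used only (R1)--(R4) and Lemma~\ref{lem:generation}(a) for the source. These hold in $E_5(R)$. So, after conjugation, the homomorphism is given by the $4\times4$ matrices \eqref{eq:formulas}.

A lift of $\varpi$ exchanges the two blocks and intertwines the two copies of $\psi$. It is therefore $\left(\begin{smallmatrix}0&\lambda\\\lambda'&0\end{smallmatrix}\right)$ for some units $\lambda,\lambda'$. It anticommutes with $h$ and commutes projectively with $U(t/2)$, so it commutes with $U(t)=[U(t/2),h]$. This gives $\lambda'\nu(t)=\lambda\beta\nu(\bar t)$. Comparing with $t=1$, we find $\nu(t)=\nu(\bar t)$. Hence $U(\xi)=1$ for $\xi\in R^-$.

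By passing to strict henselizations, we see that every homomorphism $E_5(R)\to\PGL_4(S)$ kills $u(R^-)$. An isomorphism $E_{5,\ad}(R)\cong E_{4,\ad}(S)$ thus forces $R^-=0$. When $R^-=0$, the groups $E_{5,\ad}(R)$ and $E_{4,\ad}(R)$ are the elementary adjoint Chevalley groups of types $B_2$ and $C_2$, so they are isomorphic. Theorem~B with $m=4$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. \textbf{97} (1973), 499--571.

\bibitem{BBM} E.~I.~Bunina, A.~Berezovskiy and D.~H.~Makadiya, \emph{Automorphisms of triality groups over local rings}, arXiv:2610.21662.

\bibitem{BM1} E.~I.~Bunina and D.~H.~Makadiya, \emph{Automorphisms of twisted Chevalley groups of type ${}^2A_\ell$ $(\ell\geq5)$ over local rings}, arXiv:2607.22284.

\bibitem{BM2} E.~I.~Bunina and D.~H.~Makadiya, \emph{Automorphisms of twisted Chevalley groups of types ${}^2A_3$ and ${}^2A_4$ over local rings}, arXiv:2609.02617.

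\bibitem{BM3} E.~I.~Bunina and D.~H.~Makadiya, \emph{Automorphisms of twisted Chevalley groups over commutative rings}, arXiv:2610.30314.

\bibitem{Di} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, Springer, 1955.

\bibitem{Do} K.~Dorobisz, \emph{The inverse problem for universal deformation rings and the special linear group}, arXiv:1308.1346.

\bibitem{EM} T.~Eardley and J.~Manoharmayum, \emph{The inverse deformation problem}, Compos. Math. \textbf{152} (2016).

\bibitem{GM} S.~M.~Garge and D.~H.~Makadiya, \emph{On normal subgroups of twisted Chevalley groups over commutative rings}, arXiv:2502.04766.

\bibitem{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{GoM} I.~Z.~Golubchik and A.~V.~Mikhalev, \emph{Isomorphisms of unitary groups over associative rings}, Zap. Nauchn. Sem. LOMI \textbf{132} (1983).

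\bibitem{Gv} P.~Gvozdevsky, \emph{Abstract isomorphisms of isotropic root graded groups over rings}, arXiv:2505.04749.

\bibitem{Is} A.~S.~Ismagilova, \emph{Isomorphisms of the unitary group over a ring}, Fundam. Prikl. Mat. \textbf{12} (2006), no.~2, 55--70.

\bibitem{Ra} I.~A.~Rapinchuk, \emph{On linear representations of Chevalley groups over commutative rings}, arXiv:1005.0422.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Ze} E.~I.~Zel'manov, \emph{Isomorphisms of linear groups over an associative ring}, Sibirsk. Mat. Zh. \textbf{26} (1985), no.~4.

\end{thebibliography}

\end{document}
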